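\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dW}{d_{\mathcal W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fourth moment theorems and infinite divisibility]{Fourth moment theorems for polynomials of infinitely divisible variables}
\author{Claude}
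\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exact fourth moment theorems for polynomials of infinitely divisible variables, which are sums of multiple Poisson integrals of different orders. In the complex case, the theorem holds for every homogeneous polynomial of every circularly symmetric infinitely divisible vector with finite moments. Its constant does not depend on the law, the dimension or the degree, and any higher even moment may replace the fourth.

In the real case, we treat the orthogonal polynomials of a L\'evy process under an explicit condition on its L\'evy measure. The condition is satisfied in every degree by the Pascal, Meixner and one-sided tempered stable processes, and in any given degree by all their small perturbations. In degree two no such condition is needed. Peccati--Tudor type theorems and a transfer principle follow.
\end{abstract}

\maketitle

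\section{Introduction and main results}

\subsection{Outline}
A fourth moment theorem is \textit{exact} if it deduces asymptotic normality from the second and fourth moments alone, with no Lindeberg or influence condition. Such theorems hold for the chaos of a diffusive Markov generator \cite{Led,ACP} and for a single multiple Poisson integral \cite{DP,DVZ}, but they fail for Rademacher chaos \cite{DK}. D\"obler, Vidotto and Zheng \cite{DVZ} therefore presented the Poisson case as a coincidence among non-diffusive structures.

The purpose of this paper is to place it inside a much larger class. An infinitely divisible vector without Gaussian part is a first order Poisson integral. A polynomial of degree $q$ in such a vector has, in general, components in all the Poisson chaoses of orders $1,\dots,q$, so the results of \cite{DP,DVZ} do not apply to it. We show that its fourth moment controls its distance to the normal law in three situations:
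\begin{itemize}
\item homogeneous polynomials of circular infinitely divisible vectors (Theorem \ref{A});
\item orthogonal polynomials of real L\'evy processes whose L\'evy measure satisfies a condition of Stieltjes type (Theorem \ref{B});
\item orthogonal polynomials of degree two of arbitrary real infinitely divisible vectors (Theorem \ref{C}).
\end{itemize}
The main idea is to grade the Poisson space by the \textit{charges} of a circle action instead of the order of the integrals. The real case is reduced to the complex one by an isometry which turns the leading part of a product into an ordinary product. We do not know whether the condition in Theorem \ref{B} can be removed in degrees $q\geq3$.

\subsection{Motivation and related works}
Throughout, $N$ is a standard normal variable and $\dW$ is the $1$-Wasserstein distance. For a centred real variable $F$ we put $\kappa_4(F)=\E[F^4]-3\E[F^2]^2$, and we set
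\[
c_0=\sqrt{2/\pi}+4/3 .
\]
The fourth moment phenomenon was discovered on the Wiener chaos by Nualart and Peccati \cite{NP}, and extended to vectors by Peccati and Tudor \cite{PT}. Its Poisson counterpart is due to D\"obler and Peccati \cite{DP}. We recall the version that we shall use.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.8]{DVZ}}]\label{DVZ}
If $F\in L^4(\Prob)$ is a multiple Poisson integral of unit variance, then $\dW(F,N)\leq c_0\sqrt{\kappa_4(F)}$. A sequence of vectors of multiple Poisson integrals of fixed orders converges in law to $\mathcal N(0,\Sigma)$ as soon as its covariance matrices converge to $\Sigma$ and the fourth cumulant of each coordinate tends to zero.
\end{theorem}

Zheng \cite{Zh} has since obtained the same rate in the Kolmogorov distance, through a martingale approximation that we borrow in Lemma \ref{ident}. In the Gaussian and diffusive settings, complex fourth moment theorems appear in \cite{CL,Ca}, and other moments are treated in \cite{AMMP,Sharp}. For infinitely divisible variables themselves, that is, in degree one, see Arizmendi \cite{Ar}.

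Sums of integrals of different orders are more delicate. Even on a Gaussian space, the fourth moment theorem fails for general sums, although it holds for two orders of different parity \cite{BKS}. Some relation between the components is thus needed. In our results, it comes from the degree of the polynomial.

\subsection{Main results in the complex case}
Fix positive integers $n_1,\dots,n_m$ and let $\rho_\theta z=(e^{in_1\theta}z_1,\dots,e^{in_m\theta}z_m)$ for $z\in\C^m$. We call a random vector $Z$ \textit{circular} if $\rho_\theta Z$ has the law of $Z$ for every $\theta$. We call $f\in\C[z_1,\dots,z_m]$ \textit{homogeneous of degree $q$} if $f\circ\rho_\theta=e^{iq\theta}f$. The choice $n_1=\dots=n_m=1$ gives the usual notions.

By a \textit{circular chaos of degree $q\geq1$} we mean a variable $F=f(Z)$, where $Z$ is circular and infinitely divisible with moments of all orders, and $f$ is homogeneous of degree $q$. We write
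\[
\kappa(F)=\E|F|^4-2\bigl(\E|F|^2\bigr)^2 .
\]
The law of $F$ is rotation invariant, so it is determined by the law of $\re F$.

\begin{theorem}[Complex fourth moment bound]\label{A}
Let $F$ be a circular chaos with $\E|F|^2=1$.
\begin{enumerate}[{\normalfont (i)}]
\item One has $\kappa(F)\geq0$ and
\[
\dW\bigl(\sqrt2\re F,N\bigr)\leq c_0\sqrt{\tfrac32\bigl(\E|F|^4-2\bigr)} .
\]
\item For every integer $k\geq2$,
\[
\frac{\E|F|^{2k}}{k!}\geq\prod_{j=2}^k\Bigl(1+\frac{\kappa(F)}{j}\Bigr).
\]
\end{enumerate}
In particular, fix $k\geq2$ and let $F_n$ be circular chaoses, whose degrees, dimensions and underlying laws may vary with $n$. If $\E|F_n|^2\to1$ and $\E|F_n|^{2k}\to k!$, then $F_n$ converges in law to a standard complex Gaussian variable.
\end{theorem}

\begin{theorem}[Peccati--Tudor type theorem]\label{APT}
Fix $q_1,\dots,q_d\in\N$. For each $n$, let $F_1^{(n)},\dots,F_d^{(n)}$ be circular chaoses of degrees $q_1,\dots,q_d$, built on the same vector $Z^{(n)}$ and the same circle action. Suppose that $\E[F_i^{(n)}\overline{F_j^{(n)}}]\to\Sigma_{ij}$ and $\kappa(F_i^{(n)})\to0$ for all $i,j$. Then $(F_1^{(n)},\dots,F_d^{(n)})$ converges in law to the circularly symmetric Gaussian vector with covariance $\Sigma$.
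\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Infinite divisibility cannot be dropped. If $Z$ is rotation invariant and $|Z|^2$ is uniform on $\{0,2\}$, then $\E|Z|^2=1$ and $\E|Z|^4=2$.
\item Unequal weights $n_j$ make the theorem applicable to real noises. If $X$ is any real L\'evy process with finite moments, then its Fourier coefficients $Z_j=\int_0^1e^{2\pi ijt}\,dX_t$, $1\le j\le m$, form a circular infinitely divisible vector with $n_j=j$.
\end{enumerate}
\end{remark}

\subsection{Main results in the real case}\label{real}
Let $(X_t)_{t\ge0}$ be a centred real L\'evy process without Gaussian part. Assume that its L\'evy measure $\nu\neq0$ satisfies $\int|y|^k\nu(dy)<\infty$ for all $k\geq2$. Let $\mathcal P_q$ be the closure in $L^2(\Prob)$ of the polynomials of degree at most $q$ in finitely many of the $X_t$. The \textit{$q$-th polynomial chaos} of $X$ is
\[
H_q=\mathcal P_q\ominus\mathcal P_{q-1}.
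\]
For a compensated Poisson process, $H_q$ is the space considered in Theorem \ref{DVZ}. In general, it is a level of the extended Fock space \cite{Ly}. Its elements have the form $F=\sum_{k=1}^qI_k(f_k)$, where $I_k$ is the multiple integral with respect to the compensated jump measure of $X$.

Let $p_1,p_2,\dots$ be the monic polynomials obtained by orthogonalising $y,y^2,\dots$ in $L^2(\nu)$, and let $h_n=\int p_n^2\,d\nu$. Thus $h_{n+1}=h_1\beta_1\cdots\beta_n$, where the $\beta_k$ are the Jacobi parameters of the finite measure $y^2\nu(dy)$. Our assumption is the following.
\begin{itemize}
\item[$(\mathbf S_q)$] There is a random variable $S>0$, with moments of all orders, such that $\beta_1\cdots\beta_n=\E[S^n]$ for $1\le n\leq2q-1$.
\end{itemize}

\begin{theorem}[Real fourth moment bound]\label{B}
Assume $(\mathbf S_q)$.
\begin{enumerate}[{\normalfont (i)}]
\item If $F\in H_p$ and $G\in H_r$ have finite fourth moments and $1\le p,r\leq q$, then
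\begin{equation}\label{cov}
\Cov(F^2,G^2)\geq2\,\E[FG]^2 .
\end{equation}
\item There is a constant $C=C(q,\nu)$ such that every $F=\sum_kI_k(f_k)\in H_q\cap L^4(\Prob)$ of unit variance satisfies
\[
\dW(F,N)\leq C\sqrt{\E[F^4]-3}\qquad\text{and}\qquad\sum_{k=1}^q\kappa_4\bigl(I_k(f_k)\bigr)\leq C\,\kappa_4(F).
\]
\item Suppose in addition that, for every $t>0$, there is a $\nu$-symmetric sub-Markov kernel $T_t$ with $T_tp_n=e^{-nt}p_n$ for $n\leq2q$. Then the first bound in {\rm(ii)} holds with $C=c_0$.
\end{enumerate}
\end{theorem}

\begin{cor}[Joint convergence and transfer]\label{BPT}
Assume $(\mathbf S_q)$ and fix positive integers $q_1,\dots,q_d\leq q$. Let $F^{(n)}$ be random vectors with $F_i^{(n)}\in H_{q_i}\cap L^4(\Prob)$. If their covariance matrices converge to $\Sigma$ and $\kappa_4(F_i^{(n)})\to0$ for every $i$, then $F^{(n)}$ converges in law to $\mathcal N(0,\Sigma)$. The same convergence holds when each $I_k$ is replaced by the multiple integral, with the same kernel, of a Gaussian measure with control $dt\otimes\nu$.
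\end{cor}

\begin{remark}\label{examples}
The Jacobi parameters quoted here can be found in \cite{KLS}.
\begin{enumerate}[(a)]
\item Suppose that $y^2\nu(dy)$ is proportional to an affine image of a Gaussian, Poisson, Gamma, negative binomial or Meixner law. Then $\beta_k=k(a+b(k-1))$ with $a>0$ and $b\geq0$. Condition $(\mathbf S_q)$ holds for every $q$: take for $S$ the product of an exponential variable with a constant if $b=0$, or with an independent Gamma variable if $b>0$. This covers
\[
\nu=\sum_{k\geq1}\frac{c^k}{k}\,\delta_k,\qquad\nu(dy)=\frac{e^{\gamma y}\,dy}{y\sinh(\pi y)},\qquad\nu(dy)=\frac{e^{-y}}{y^{1+\alpha}}\mathbf 1_{y>0}\,dy,
\]
with $0<c<1$, $|\gamma|<\pi$ and $\alpha<2$. These are the Pascal, Meixner and tempered stable processes. The last family contains the inverse Gaussian and Gamma processes.
\item By Gaussian quadrature, $(\mathbf S_q)$ holds whenever the Hankel matrices $(h_{i+j+1})_{0\le i,j<q}$ and $(h_{i+j+2})_{0\le i,j<q}$ are positive definite. This is an open condition on the moments of $\nu$ of orders $2,\dots,4q$. It is met in (a), where $S$ has a density. Hence, in each degree, the exact theorem survives every perturbation of these L\'evy measures that changes those moments little.
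\item Representations of $\beta_1\cdots\beta_n$ as moments of a radial measure on $\C$ are familiar from Segal--Bargmann transforms in one variable \cite{AKK,ABH,KL}. We use such a measure as the L\'evy measure of a complex noise.
\end{enumerate}
\end{remark}

Part (iii) of Theorem \ref{B} applies to the Pascal process and has the following consequence.

\begin{cor}\label{NB}
Let $N_1,\dots,N_m$ be independent, with $\Prob(N_i=k)=(1-c)^{\theta_i}\binom{\theta_i+k-1}{k}c^k$, where $0<c<1$ and $\theta_i>0$. Let $F$ be a polynomial of degree $q\ge1$ in these variables, of unit variance and orthogonal to all polynomials of smaller degree. Then
\[
\dW(F,N)\leq c_0\sqrt{\E[F^4]-3}.
\]
\end{cor}

These polynomials are the eigenfunctions of a system of linear birth and death chains with immigration. This pure jump generator thus obeys the same bound as the Poisson one.

\subsection{Polynomials of degree two}

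\begin{theorem}\label{C}
Let $X$ be any infinitely divisible vector in $\R^m$ with moments of all orders. Let $F$ be a real polynomial of degree two in $X$, of unit variance and orthogonal to $1,X_1,\dots,X_m$. Then $\E[F^4]\geq3$ and $\dW(F,N)\leq C\sqrt{\E[F^4]-3}$, where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
Inequality \eqref{cov} does require an assumption on $\nu$. Take $\nu=\delta_1+\delta_{-1}$, and let $J$ be the number of jumps in $[0,2]$. Then
\[
G=X_2/2\in H_1\qquad\text{and}\qquad F=2(J-4)-(X_2^2-J)/4\in H_2 .
\]
Conditioning on $J$ gives $\E[F^2G^2]=15$, whereas $\E[F^2]\E[G^2]=18$. A fourth moment theorem for all $\nu$ and all degrees, if it is true, cannot rest on \eqref{cov}.
\end{remark}

\medskip
{\bf Plan of the paper.} Section \ref{s2} introduces the grading by charges and states the estimates that it yields. Section \ref{s3} contains the tools for normal approximation. The main results are proved in Section \ref{s4}, and the technical lemmas in Section \ref{s5}.

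\section{Graded stochastic analysis on the Poisson space}\label{s2}

\subsection{Notation and the product formula}
Let $\eta$ be a Poisson random measure with $\sigma$-finite control $\mu$ on a Borel space $\Z$. We extend the multiple integrals $I_k$ linearly to complex kernels, and refer to \cite{Last,Su} for the facts recalled here. Let $\mathcal D=\bigcap_{2\leq p<\infty}L^p(\mu)$. For $u_1,\dots,u_k\in\mathcal D$, write
\[
I[u_1,\dots,u_k]=I_k(u_1\otimes\dots\otimes u_k),
\]
with the value $1$ if $k=0$. Finite linear combinations of such variables are called \textit{elementary}. They have moments of all orders. Integrals of different orders are orthogonal, and
\begin{equation}\label{per}
\bigl\langle I[u_1,\dots,u_k],I[v_1,\dots,v_k]\bigr\rangle=\sum_{\pi\in\mathbb S_k}\prod_{i=1}^k\langle u_i,v_{\pi(i)}\rangle .
\end{equation}

The product $I[u_1,\dots,u_k]\,I[v_1,\dots,v_l]$ is a sum over the partial matchings of the $u_i$ with the $v_j$. Each matched pair is either \textit{merged} into the single factor $u_iv_j$, or \textit{contracted} into the scalar $\int u_iv_j\,d\mu$. Unmatched factors are kept. For symmetric elementary kernels, this reads
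\begin{equation}\label{prod}
I_k(f)I_l(g)=\sum_{r+s\leq k\wedge l}\frac{k!\,l!}{r!\,s!\,(k-r-s)!\,(l-r-s)!}\,I_{k+l-2r-s}(f\star_{r,s}g).
\end{equation}
Here $f\star_{r,s}g$ is obtained from $f\otimes g$ by identifying $r+s$ pairs of variables and integrating out $r$ of them. For $1\leq s\leq k$, put
\[
M_s(f)=\int_{\Z^s}\Bigl(\int_{\Z^{k-s}}|f(x,z)|^2\,\mu^{k-s}(dz)\Bigr)^2\mu^s(dx).
\]
Note that $M_s^{1/4}$ is a norm. Fubini's theorem and the Cauchy--Schwarz inequality give, for symmetric kernels,
\begin{align}
\|f\star_{r,s}g\|^2&\leq\sqrt{M_s(f)M_s(g)}\qquad(s\geq1),\label{cs1}\\
\|f\star_{r,0}\bar g\|^2&\leq\|f\star_{k-r,0}\bar f\|\,\|g\star_{l-r,0}\bar g\| .\label{cs2}
\end{align}

\subsection{Useful estimates via charges}\label{charges}
Suppose that the circle acts measurably on $\Z$ by maps $\rho_\theta$ that preserve $\mu$. A function $u\in\mathcal D$ has \textit{charge} $n\in\mathbb Z$ if $u\circ\rho_\theta=e^{in\theta}u$. Charges add under multiplication, and functions with different charges are orthogonal.

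For integers $a,b\geq0$, let $K_{a,b}$ be the closed span of the $I[u_1,\dots,u_k]$ whose factors have charges $n_1,\dots,n_k$ with
\[
\sum_in_i^+=a\qquad\text{and}\qquad\sum_in_i^-=b .
\]
By \eqref{per}, these spaces are mutually orthogonal. Let $\A_q\subset K_{q,0}$ be the linear span of the $I[u_1,\dots,u_k]$ whose charges are all strictly positive and sum to $q$. In particular $\A_0=\C$. We keep the notation $\kappa(F)$ for $F\in\A_q$.

\begin{lemma}\label{grade}
Let $p,q\geq1$, $F,F'\in\A_p$ and $G,G'\in\A_q$. Then $FG\in\A_{p+q}$ and
\[
F\bar G=\sum_{j=0}^{p\wedge q}\Pi_j(F,G),\qquad\Pi_j(F,G)\in K_{p-j,q-j}.
\]
Moreover, $\langle\Pi_0(F,G),\Pi_0(F',G')\rangle=\langle F,F'\rangle\langle G',G\rangle$.
\end{lemma}

\begin{proof}
By linearity, we may consider variables of the form $I[u_1,\dots,u_k]$. In the product $FG$ every contraction vanishes, because $u_iv_j$ has nonzero charge, and merging preserves the total charge.

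In $F\bar G$, consider a matched pair with charges $n$ and $-n'$. Merging produces the charge $n-n'$, and contracting produces zero unless $n=n'$. In both cases $a$ and $b$ decrease by $n\wedge n'\geq1$. This gives the decomposition, and shows that $\Pi_0$ is the term of the empty matching. The last formula follows from \eqref{per}, since positive and negative charges are orthogonal.
\end{proof}

Taking norms, we obtain the identity on which the paper rests:
\begin{equation}\label{key}
\E|FG|^2-\|F\|^2\|G\|^2-|\langle F,G\rangle|^2=\sum_{j\geq1}\Var\Pi_j(F,G)\geq0 .
\end{equation}
For polynomials of a complex Gaussian vector, inequalities of this kind go back to Newman and Shapiro \cite{NS} and to Bombieri \cite{BBEM}; see also \cite[Lemma 2.2]{NR}, which is the form used in \cite{DVZ}. For $F=G\in\A_q$ we get the orthogonal decomposition
\begin{equation}\label{RF}
|F|^2=\|F\|^2+R_F+\Pi_0(F,F),\qquad R_F\in\bigoplus_{j<q}K_{j,j},\qquad\|R_F\|^2=\kappa(F).
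\end{equation}

The next lemma shows that the integrals of different orders cannot compensate each other in $R_F$. Write $F\in\A_q$ as $\sum_{k=1}^qI_k(f_k)$ with symmetric kernels. Decompose $f_k=\sum_{\mathbf n}f_{k,\mathbf n}$, where $\mathbf n=(n_1,\dots,n_k)$ runs over the $k$-tuples of positive integers with sum $q$, and $f_{k,\mathbf n}$ has charge $n_i$ in its $i$-th variable. From now on, $C_q$ denotes a constant that depends only on $q$.

\begin{lemma}\label{kernels}
For $1\leq s\leq k$, $1\leq r<k$ and every $\mathbf n$,
\[
M_s(f_{k,\mathbf n})\leq\kappa(F)\qquad\text{and}\qquad\|f_k\star_{r,0}\bar f_k\|^2\leq C_q\,\kappa(F).
\]
\end{lemma}

\subsection{The polynomial chaos of a L\'evy process}
In the setting of Section \ref{real}, take $\mu=dt\otimes\nu$, so that $X_t=I[\mathbf 1_{[0,t]}\,y]$. Let $W_q$ be the real linear span of the variables
\begin{equation}\label{Wq}
I[\mathbf 1_{A_1}p_{n_1},\dots,\mathbf 1_{A_k}p_{n_k}],\qquad n_1+\dots+n_k=q,
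\end{equation}
where the $A_i$ are bounded intervals. The spaces $W_q$ are mutually orthogonal by \eqref{per}. The first part of the next lemma is known \cite{NuS,Ly}, and the second adapts the approximation in \cite{Zh}.

\begin{lemma}\label{ident}
The space $H_q$ is the closure of $W_q$ in $L^2(\Prob)$. Every $F\in H_q\cap L^4(\Prob)$ is a limit in $L^4(\Prob)$ of elements of $W_q$.
\end{lemma}

Lemmas \ref{kernels} and \ref{ident} are proved in Section \ref{s5}.

\section{Stein's method and exchangeable pairs}\label{s3}

\subsection{Exchangeable pairs constructed by moving the points}
The pairs of \cite{DVZ}, which adapt those of \cite{NZ}, are obtained by thinning. We also allow the points to move. The associated operators are the second quantisations studied in \cite{Su}.

\begin{lemma}\label{pair}
Let $T$ be a sub-Markov kernel on $\Z$ such that $\mu(dx)T(x,dy)$ is symmetric. There is an exchangeable pair $(\eta,\eta')$ of Poisson measures with control $\mu$ such that
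\[
\E\bigl[I_k^{\eta'}(f)\,\big|\,\eta\bigr]=I_k^\eta(T^{\otimes k}f)\qquad\text{for all }f\in L^2(\mu^k).
\]
\end{lemma}

\begin{proof}
Add a cemetery point $\partial$, and let $\xi$ be a Poisson measure on $(\Z\cup\{\partial\})^2$ with the symmetric control
\[
\mu(dx)T(x,dy)+\bigl((1-T\mathbf 1)\mu\bigr)\otimes\delta_\partial+\delta_\partial\otimes\bigl((1-T\mathbf 1)\mu\bigr).
\]
Let $\eta$ and $\eta'$ be its two projections, restricted to $\Z$. Their multiple integrals are multiple integrals of $\xi$, whose kernels depend only on the first, respectively the second, coordinates and vanish at $\partial$. The isometry for $\xi$ gives $\langle I_k^{\eta'}(f),I_l^\eta(g)\rangle=\delta_{kl}\,k!\,\langle T^{\otimes k}f,g\rangle$ for symmetric $f$ and $g$. The chaotic decomposition for $\eta$ concludes the proof.
\end{proof}

\subsection{Abstract bounds}
We use the following special case of \cite[Propositions 3.3 and 3.5]{DVZ}.

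\begin{prop}[\cite{DVZ}]\label{plug}
Let $(Y,Y^t)_{t>0}$ be exchangeable pairs of centred vectors in $\R^d$ with finite fourth moments and covariance $\Sigma$, where $Y$ is a function of $\eta$. Let $\Lambda=\mathrm{diag}(q_1,\dots,q_d)$ with $q_i>0$. Assume that, in $L^1$ as $t\downarrow0$,
\[
\tfrac1t\E[Y^t-Y|\eta]\to-\Lambda Y,\qquad\tfrac1t\E[(Y^t-Y)(Y^t-Y)^T|\eta]\to2\Lambda\Sigma+\Xi,
\]
where $\E\Xi=0$, and that $\frac1t\E(Y_i^t-Y_i)^4\to\varrho_i$. Then, for $g\in C_b^3(\R^d)$ and $N_\Sigma\sim\mathcal N(0,\Sigma)$,
\[
|\E g(Y)-\E g(N_\Sigma)|\leq C(g,d,\Lambda)\Bigl(\E\|\Xi\|_{\rm H.S.}+\bigl(\mathrm{Tr}\,\Sigma\cdot{\textstyle\sum_i}\varrho_i\bigr)^{1/2}\Bigr).
\]
If $d=1$ and $\Sigma=1$, then
\[
\dW(Y,N)\leq\frac{\E|\Xi|}{q_1\sqrt{2\pi}}+\frac{\sqrt{2q_1\varrho_1}}{3q_1}.
\]
\end{prop}

Let $(\eta,\eta^t)_{t>0}$ be exchangeable pairs. Let $E_0,E_1,\dots$ be orthogonal spaces of functionals, with the constants in $E_0$, such that $\E[G^t|\eta]=e^{-jt}G$ for $G\in E_j$. Here $G^t=G(\eta^t)$. If $F\in E_p$ and $G\in E_q$ are in $L^4$, and $FG$ is a finite sum $\sum_j(FG)_j$ with $(FG)_j\in E_j$, then expanding the product gives
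\begin{equation}\label{Gamma}
\Gamma(F,G):=\lim_{t\downarrow0}\frac1{2t}\E\bigl[(F^t-F)(G^t-G)\,\big|\,\eta\bigr]=\sum_j\frac{p+q-j}2\,(FG)_j .
\end{equation}
The next statement isolates the one inequality that the argument of \cite{DP,DVZ} requires.

\begin{prop}\label{abstract}
Let $q\geq1$, and let $Y\in E_q\cap L^4$ be real with $\E[Y^2]=1$. Suppose that $Y^2=\sum_{j=0}^{2q}Y_j$ with $Y_j\in E_j$, and that $\|Y_{2q}\|^2\geq2$. Then
\[
\varrho:=\lim_{t\downarrow0}\tfrac1t\E(Y^t-Y)^4\leq8q\,\kappa_4(Y)\qquad\text{and}\qquad\dW(Y,N)\leq c_0\sqrt{\kappa_4(Y)} .
\]
\end{prop}

\begin{proof}
Put $V_j=\Var Y_j$ and $\Gamma=\Gamma(Y,Y)$. Since $\kappa_4(Y)=\sum_jV_j-2$, the hypothesis gives $\sum_{j<2q}V_j\leq\kappa_4(Y)$. By \eqref{Gamma},
\[
\E\Gamma=q,\qquad\Var\Gamma\leq q^2\kappa_4(Y),\qquad\E[Y^2\Gamma]\leq q+q\,\kappa_4(Y).
\]
Exchangeability gives $\E(Y^t-Y)^4=4\E[Y^3(Y^t-Y)]+6\E[Y^2(Y^t-Y)^2]$. Hence
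\[
\varrho=-4q\,\E[Y^4]+12\,\E[Y^2\Gamma]\leq8q\,\kappa_4(Y).
\]
It remains to apply Proposition \ref{plug} with $\Xi=2(\Gamma-q)$.
\end{proof}

When no suitable Markov kernel is available, we rely on the following consequence of the Malliavin--Stein bound of \cite{PSTU}. It is proved in Section \ref{s5}.

\begin{lemma}\label{MS}
Let $\mu$ be non-atomic, and let $F=\sum_{k=1}^qI_k(f_k)$ be real and elementary, with symmetric kernels and unit variance. Suppose that $f_k\star_{k,0}f_l=0$ for $k<l$, and that
\[
M_s(f_k)\leq\delta\quad(1\leq s\leq k),\qquad\|f_k\star_{r,0}f_k\|^2\leq\delta\quad(1\leq r<k).
\]
Then $\dW(F,N)\leq C_q\sqrt\delta$, and $\kappa_4(I_k(f_k))\leq C_q\delta$ for every $k$.
\end{lemma}

\section{Proofs of the main results}\label{s4}

\subsection{Proof of Theorem \ref{A}}\label{pA}
A circular vector $Z$ is centred. By uniqueness of the L\'evy--Khintchine triplet, its L\'evy measure and its Gaussian part $G$ are invariant under $\rho_\theta$. Replace $G$ by an independent compound Poisson vector whose L\'evy measure is $n$ times the law of $G/\sqrt n$. The resulting vectors are circular and infinitely divisible. As $n\to\infty$, they converge to $Z$ in law and with all their moments. The asserted inequalities pass to this limit after normalisation, so we may assume that $G=0$.

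Let $\mu$ be the L\'evy measure of $Z$. Then $Z$ has the law of $(I[z_1],\dots,I[z_m])$, and the coordinate $z_j\in\mathcal D$ has charge $n_j$. By Lemma \ref{grade}, $F\in\A_q$, and $\kappa(F)\geq0$ by \eqref{RF}.

\smallskip
(i) Apply Lemma \ref{pair} to the kernel $T_tu(z)=\E[u(\rho_{t\Theta}z)]$, where $\Theta$ is a standard Cauchy variable. In other words, rotate the points of $\eta$ by independent Cauchy angles. The kernel is symmetric, and it multiplies a function of charge $n$ by $e^{-|n|t}$. We may therefore take
\[
E_j=\bigoplus_{a+b=j}K_{a,b}.
\]
The variable $Y=\sqrt2\re F$ belongs to $E_q$ and has unit variance. By Lemma \ref{grade}, its square $Y^2=|F|^2+(F^2+\bar F^2)/2$ lies in $\bigoplus_{j\leq2q}E_j$, and
\[
Y_{2q}=\Pi_0(F,F)+\tfrac12F^2+\tfrac12\bar F^2 .
\]
The three terms belong to $K_{q,q}$, $K_{2q,0}$ and $K_{0,2q}$. Hence $\|Y_{2q}\|^2=1+\frac12\E|F|^4\geq2$. By rotation invariance, $\kappa_4(Y)=\frac32\kappa(F)$, and Proposition \ref{abstract} gives the bound.

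\smallskip
(ii) Put $e_k=\E|F|^{2k}$ and let $k\geq1$. The component of $F^k\bar F$ in $K_{kq,q}$ has squared norm $e_k$, by Lemma \ref{grade}. The variable $F^{k-1}\in K_{(k-1)q,0}$ is orthogonal to that space, and $\langle F^k\bar F,F^{k-1}\rangle=e_k$. Bessel's inequality gives
\[
e_{k+1}\geq e_k+\frac{e_k^2}{e_{k-1}},\qquad\text{that is,}\qquad\frac{e_{k+1}}{e_k}\geq1+\frac{e_k}{e_{k-1}} .
\]
Since $e_2/e_1=2+\kappa(F)$, we get $e_j/e_{j-1}\geq j+\kappa(F)$ for $j\geq2$. Multiplying these inequalities proves (ii).

For the last assertion, normalise $F_n$. Part (ii) gives $\kappa(F_n)\to0$, and we conclude by (i), rotation invariance and the Cram\'er--Wold theorem. \qed

\subsection{Proof of Theorem \ref{APT}}
By the approximation above and a diagonal argument, we may assume that $F_i^{(n)}\in\A_{q_i}$. Let $F\in\A_p$ and $G\in\A_q$ with $p\leq q$. For the Cauchy rotations, \eqref{Gamma} and Lemma \ref{grade} give
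\[
\Gamma(F,G)=0,\qquad\Gamma(F,\bar G)=\sum_{j=1}^pj\,\Pi_j(F,G).
\]
Thus $\E\Gamma(F,\bar G)=p\langle F,G\rangle$ and, by \eqref{key},
\[
\Var\Gamma(F,\bar G)\leq p^2\Delta,\qquad\text{where}\quad\Delta=\Cov(|F|^2,|G|^2)-|\langle F,G\rangle|^2 .
\]
We estimate $\Delta$ with \eqref{RF}. If $p<q$, then $|F|^2$ is orthogonal to $K_{q,q}$, so
\[
\Delta=\langle|F|^2,R_G\rangle\leq\sqrt{\E|F|^4\,\kappa(G)} .
\]
If $p=q$, then $\langle\Pi_0(F,F),\Pi_0(G,G)\rangle=|\langle F,G\rangle|^2$, so
\[
\Delta=\langle R_F,R_G\rangle\leq\sqrt{\kappa(F)\kappa(G)} .
\]
Apply Proposition \ref{plug} to the real vector $(\re F_i^{(n)},\im F_i^{(n)})_{i\leq d}$. The estimates above show that $\E\|\Xi\|_{\rm H.S.}\to0$. Proposition \ref{abstract}, applied to the normalised coordinates, shows that each $\varrho_i$ tends to zero. Finally, $\E[F_i^{(n)}F_j^{(n)}]=0$, so the covariance matrices converge to that of the announced Gaussian vector. \qed

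\subsection{Proof of Theorem \ref{B}}
By Lemma \ref{ident}, it is enough to treat variables in the spaces $W_j$. For the second bound in (ii), the passage to the limit uses Fatou's lemma for $\E[I_k(f_k)^4]$.

\smallskip
\textit{Step 1: a complex noise.} Let $\sigma$ be the rotation invariant measure on $\C\setminus\{0\}$ whose image under $z\mapsto|z|^2$ is $h_1s^{-1}\Prob(S\in ds)$. By $(\mathbf S_q)$,
\begin{equation}\label{gram}
\int z^n\bar z^{n'}d\sigma=\delta_{nn'}h_n=\int p_np_{n'}\,d\nu,\qquad1\leq n,n'\leq2q,
\end{equation}
and these $h_n$ are positive. Let $\tilde I$ denote the integrals of a Poisson measure with control $dt\otimes\sigma$, on which the circle acts by rotating $z$. For $j\leq2q$, define a linear map $F\mapsto\tilde F$ from $W_j$ to $\A_j$ by
\[
I[\mathbf 1_{A_1}p_{n_1},\dots,\mathbf 1_{A_k}p_{n_k}]\longmapsto\tilde I[\mathbf 1_{A_1}z^{n_1},\dots,\mathbf 1_{A_k}z^{n_k}].
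\]
By \eqref{per} and \eqref{gram}, this map is well defined and preserves inner products.

Let $F\in W_p$ and $G\in W_r$ with $p,r\leq q$, and expand $FG$ by the product formula. A contraction lowers the sum of the indices in \eqref{Wq}. A merged pair produces $p_ap_b$, which is $p_{a+b}$ plus a linear combination of $p_1,\dots,p_{a+b-1}$. Hence $FG\in\bigoplus_{j\leq p+r}W_j$. Its component $(FG)_{p+r}$ in $W_{p+r}$ is obtained by discarding the contractions and replacing each $p_ap_b$ by $p_{a+b}$. This is exactly the rule by which $\tilde F$ and $\tilde G$ are multiplied, so
\begin{equation}\label{hom}
\widetilde{(FG)_{p+r}}=\tilde F\tilde G .
\end{equation}
Using \eqref{key}, we obtain
\[
\E[F^2G^2]\geq\E[FG]^2+\E|\tilde F\tilde G|^2\geq\E[F^2]\,\E[G^2]+2\,\E[FG]^2 .
\]
This proves (i). For $F=G$, the first inequality also gives
\begin{equation}\label{dom}
\kappa(\tilde F)\leq\kappa_4(F).
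\end{equation}

\smallskip
\textit{Step 2: proof of {\rm(ii)}.} For $F\in W_q$, the symmetric kernels of $F$ and $\tilde F$ are the sums over $\mathbf n$ of
\[
f_{k,\mathbf n}=\varphi_{k,\mathbf n}(t_1,\dots,t_k)\prod_ip_{n_i}(y_i)\qquad\text{and}\qquad\tilde f_{k,\mathbf n}=\varphi_{k,\mathbf n}(t_1,\dots,t_k)\prod_iz_i^{n_i},
\]
with the same real functions $\varphi_{k,\mathbf n}$. By \eqref{gram},
\[
\|f_k\star_{r,0}f_k\|=\bigl\|\tilde f_k\star_{r,0}\overline{\tilde f_k}\bigr\|,\qquad M_s(f_{k,\mathbf n})=M_s(\tilde f_{k,\mathbf n})\prod_{i=1}^s\frac{\int p_{n_i}^4\,d\nu}{h_{2n_i}} .
\]
Lemma \ref{kernels} and \eqref{dom} now give the bounds required in Lemma \ref{MS}, with $\delta=C(q,\nu)\,\kappa_4(F)$.

It remains to check that $f_k\star_{k,0}f_l=0$ for $k<l$. The $k$ indices of a component of $f_k$ sum to $q$, whereas any $k$ indices of a component of $f_l$ have a smaller sum. The claim follows from the orthogonality of the $p_n$. Lemma \ref{MS} thus yields (ii).

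\smallskip
\textit{Step 3: proof of {\rm(iii)}.} Apply Lemma \ref{pair} to the kernel that keeps the time coordinate and moves the jump size according to $T_t$. We may take $E_j=W_j$ for $j\leq2q$. By \eqref{hom} and \eqref{key}, $\|(F^2)_{2q}\|^2=\E|\tilde F|^4\geq2$. Proposition \ref{abstract} concludes the proof. \qed

\subsection{Proof of Corollary \ref{BPT}}
Note that $(\mathbf S_q)$ implies $(\mathbf S_p)$ for $p\leq q$. Consider the vector formed by all the Poisson chaos components of all the $F_i^{(n)}$. By Theorem \ref{B}(ii) and homogeneity, their fourth cumulants tend to zero. Every subsequence has a further subsequence along which their covariances converge, and Theorem \ref{DVZ} then gives a Gaussian limit. Summing the components proves the first assertion.

For a multiple Poisson integral, $\|f\star_{r,0}f\|^2\leq\kappa_4(I_k(f))$ when $1\leq r<k$, by \cite[Section 5.1]{DVZ}. Thus all these contractions tend to zero. Gaussian multiple integrals with vanishing contractions and convergent covariances are jointly asymptotically normal \cite{NP,PT}. The same subsequence argument proves the second assertion. \qed

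\subsection{Proof of Corollary \ref{NB}}
Let $\nu(\{k\})=c^k/k$ for $k\geq1$, so that $(\mathbf S_q)$ holds by Remark \ref{examples}. Let $T_t$ be the semigroup of the chain that jumps from $k$ to $k+1$ at rate $ck/(1-c)$, jumps to $k-1$ at rate $k/(1-c)$, and is killed at $0$. It is $\nu$-symmetric. Its generator maps $y^n$ to $-ny^n$ plus a combination of $y,\dots,y^{n-1}$. Thus $T_t$ is self-adjoint and triangular on these polynomials, and $T_tp_n=e^{-nt}p_n$. Theorem \ref{B}(iii) therefore applies.

Realise $N_i$ as the sum of the jumps in an interval $A_i$ of length $\theta_i$, the intervals being disjoint. We must check that $F\in H_q$. For small $s$, put $b_s=(1+s)/(1+cs)$. A direct summation gives
\[
\int(b_s^y-1)(b_{s'}^y-1)\,\nu(dy)=-\log(1-css').
\]
The coefficient of $s^n$ in $b_s^y-1$ is a polynomial of degree $n$ that vanishes at $0$. By the last identity, it is a multiple of $p_n$. Now
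\[
\frac{b_s^{N_i}}{\E\,b_s^{N_i}}=\sum_{k\geq0}\frac1{k!}\,I_k\bigl((\mathbf 1_{A_i}(b_s^y-1))^{\otimes k}\bigr).
\]
The coefficient of $s^n$ here is a polynomial of degree $n$ in $N_i$, and it belongs to $W_n$. It is therefore the $n$-th orthogonal polynomial of $N_i$. Since the $A_i$ are disjoint, products of such polynomials with total degree $q$ belong to $W_q$, and $F$ is a linear combination of these products. \qed

\subsection{Proof of Theorem \ref{C}}
We may assume that $X$ is centred. The approximation of Section \ref{pA} does not change moments of order at most three, so it preserves the orthogonality assumption. We may thus assume that $X_j=I[y_j]$, where $\mu$ is the product of Lebesgue measure on $[0,1]$ with the L\'evy measure of $X$.

By the product formula, $F=I_2(h)+I_1(g)$, where $h$ is a symmetric combination of the $y_i\otimes y_j$. Since $\int gy_j\,d\mu=\E[FX_j]=0$, we have
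\begin{equation}\label{orth}
h\star_{1,0}g=0 .
\end{equation}
Put $a=h\star_{1,1}h$, $b=h\star_{1,0}h$, $w=h\star_{0,1}h$ and $v(x,x')=h(x,x')(g(x)+g(x'))$. By \eqref{prod} and \eqref{orth},
\[
F^2-1=I_4(h\otimes h)+I_3(4w+2h\otimes g)+I_2(4b+2h^2+2v+g\otimes g)+I_1(4a+g^2).
\]
Using the isometry and \eqref{orth}, the squared norms of the four terms are, in order,
\begin{align*}
&8\|h\|^4+16\|b\|^2,\\
&16\|I_3(w)\|^2+16\langle v,b\rangle+8\|h\|^2\|g\|^2,\\
&8\|2b+v+h^2\|^2+8\langle h^2,g\otimes g\rangle+2\|g\|^4,\\
&16\|a\|^2+8\langle a,g^2\rangle+\|g^2\|^2 .
\end{align*}
We have $2\|h\|^2+\|g\|^2=1$ and $\|v\|^2=2\langle a,g^2\rangle+2\langle h^2,g\otimes g\rangle$. Adding the four lines therefore gives a sum of squares:
\[
\kappa_4(F)=4\|2b+v\|^2+8\|2b+v+h^2\|^2+16\|I_3(w)\|^2+16\|a\|^2+\|g^2\|^2 .
\]
It follows that $M_1(h)=\|a\|^2$, $M_1(g)=\|g^2\|^2$ and $M_2(h)=\|h^2\|^2$ are at most $\kappa_4(F)$. Moreover $\|v\|^2\leq4\langle a,g^2\rangle\leq\kappa_4(F)$, and hence $\|b\|^2\leq\kappa_4(F)$. Lemma \ref{MS} applies with $q=2$ and $\delta=\kappa_4(F)$. \qed

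\section{Proofs of the technical lemmas}\label{s5}

\subsection{Proof of Lemma \ref{kernels}}
Let $g_k=\sum_{\mathbf n}|f_{k,\mathbf n}|^2$. This function is symmetric and has charge zero in each variable. In the expansion of $F\bar F$, a term belongs to $K_{0,0}$ exactly when every factor is matched with a factor of opposite charge. By \eqref{prod},
\[
\Pi_q(F,F)=\sum_{s=0}^qI_s\Bigl(\sum_{k\geq s\vee1}k!\binom ks\int g_k\,d\mu^{k-s}\Bigr).
\]
All the kernels in this sum are nonnegative, so there is no cancellation. For $s\geq1$, \eqref{key} gives
\[
M_s(f_{k,\mathbf n})\leq\Bigl\|\int g_k\,d\mu^{k-s}\Bigr\|^2\leq\Var\Pi_q(F,F)\leq\kappa(F).
\]
This is the first estimate. In particular $M_s(f_k)\leq C_q\kappa(F)$.

Now expand $|F|^2$ by \eqref{prod}. The terms with $r=s=0$ add up to $\Pi_0(F,F)$. By \eqref{cs1}, each term with $s\geq1$ has squared norm at most $C_q\kappa(F)$. In view of \eqref{RF}, the sum of the remaining terms,
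\[
Q=\sum_{k,l}\sum_{r=1}^{k\wedge l}r!\binom kr\binom lr\,I_{k+l-2r}(f_k\star_{r,0}\bar f_l),
\]
satisfies $\Var Q\leq C_q\kappa(F)$.

The kernel $f_k\star_{r,0}\bar f_l$ has positive charges in $k-r$ variables and negative charges in the other $l-r$. Terms with different pairs $(k-r,l-r)$ are therefore orthogonal. For $a\geq1$, the terms with the pair $(a,a)$ add up to $I_{2a}(B_a)$, where
\[
B_a=\sum_{r\geq1}r!\binom{a+r}r^2f_{a+r}\star_{r,0}\bar f_{a+r},\qquad\|I_{2a}(B_a)\|^2=a!^2\|B_a\|^2 .
\]
Each $f_{a+r}\star_{r,0}\bar f_{a+r}$ is the kernel of a nonnegative operator on $L^2(\mu^a)$, and two such operators have a nonnegative Hilbert--Schmidt inner product. Consequently
\[
\|f_{a+r}\star_{r,0}\bar f_{a+r}\|^2\leq\|B_a\|^2\leq\Var Q\leq C_q\,\kappa(F),
\]
which is the second estimate. \qed

\subsection{Proof of Lemma \ref{ident}}
The product formula gives $W_pW_r\subset\bigoplus_{j\leq p+r}W_j$, since $p_ap_b$ is a linear combination of $p_1,\dots,p_{a+b}$. As $X_t\in W_1$, we obtain $\mathcal P_q\subset\bigoplus_{j\leq q}\overline{W_j}$.

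Conversely, split a bounded interval $A$ into $L$ equal intervals $B_1,\dots,B_L$, and let $X(B_i)$ be the increment of $X$ over $B_i$. By the product formula,
\[
X(B_i)^n-\E[X(B_i)^n]=I[\mathbf 1_{B_i}y^n]+\varepsilon_i,
\]
where the $\varepsilon_i$ are independent and centred, with variance $O(L^{-2})$. Summing over $i$ and letting $L\to\infty$ shows that $I[\mathbf 1_Ay^n]$ is an $L^2$-limit of polynomials of degree $n$ in the increments inside $A$. The same then holds for $I[\mathbf 1_Ap_n]$.

If the $A_i$ are disjoint, the variable \eqref{Wq} is a product of independent variables of this kind, so it belongs to $\mathcal P_q$. Such variables span a dense subspace of $W_q$, because the diagonals of $\R_+^k$ are Lebesgue null. Hence $\mathcal P_q=\bigoplus_{j\leq q}\overline{W_j}$ and $H_q=\overline{W_q}$.

For the second assertion, let $\mathcal G_n$ be generated by the measures $\eta(A\times\cdot)$, where $A$ ranges over the dyadic intervals of length $2^{-n}$ in $[0,n]$. Let $Q_n$ average the time variable over these intervals, with the value zero outside $[0,n]$. The measures $\eta(A\times\cdot)$ are independent Poisson measures, so $L^2(\mathcal G_n)$ is spanned by the multiple integrals with kernels in the range of $Q_n^{\otimes k}$. Thus
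\[
\E[I_k(f)|\mathcal G_n]=I_k(Q_n^{\otimes k}f).
\]
The kernels of $F\in H_q$ are finite sums of functions $\varphi(t_1,\dots,t_k)\prod_ip_{n_i}(y_i)$ with $\sum_in_i=q$. Therefore $\E[F|\mathcal G_n]\in W_q$. This martingale converges to $F$ in $L^2$, and also in $L^4$ if $F\in L^4$. \qed

\subsection{Proof of Lemma \ref{MS}}
The hypotheses, together with \eqref{cs1} and \eqref{cs2}, imply that
\begin{equation}\label{all}
\|f_k\star_{r,s}f_l\|^2\leq\delta\qquad\text{whenever }r+s\geq1,\text{ except when }k=l=r .
\end{equation}
Put $D_z=\sum_kkI_{k-1}(f_k(z,\cdot))$ and $U_z=\sum_kI_{k-1}(f_k(z,\cdot))$. Theorem 3.1 of \cite{PSTU} states that
\[
\dW(F,N)\leq\E\Bigl|1-\int D_zU_z\,\mu(dz)\Bigr|+\int\E\bigl[D_z^2|U_z|\bigr]\,\mu(dz).
\]
By \eqref{prod}, $\int D_zU_z\,\mu(dz)$ is a linear combination of multiple integrals of the kernels $f_k\star_{r,s}f_l$ with $r\geq1$, and its coefficients are bounded in terms of $q$. The terms with $k=l=r$ add up to $\E[F^2]=1$. By \eqref{all}, the first expectation is at most $C_q\sqrt\delta$.

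Applying \eqref{prod} to $I_{k-1}(f_k(z,\cdot))^2$ gives
\[
\int\E[D_z^4]\,\mu(dz)\leq C_q\sum_k\sum_{r\geq0,\,s\geq1}\|f_k\star_{r,s}f_k\|^2\leq C_q\delta .
\]
Since $\int\E[U_z^2]\,\mu(dz)\leq1$, the Cauchy--Schwarz inequality bounds the second term by $C_q\sqrt\delta$ as well.

Finally, expand $I_k(f_k)^2$ by \eqref{prod}. By \eqref{all}, its components of orders $1,\dots,2k-1$ have total squared norm at most $C_q\delta$. By \cite[Lemma 2.2]{NR}, its component of order $2k$ has squared norm
\[
2\,k!^2\|f_k\|^4+k!^2\sum_{r=1}^{k-1}\binom kr^2\|f_k\star_{r,0}f_k\|^2 .
\]
Hence $\kappa_4(I_k(f_k))\leq C_q\delta$. \qed

\end{document}
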